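\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\Ham{\operatorname{Ham}}
\def\pr{\operatorname{pr}}

\begin{document}

\title[Large Hamiltonian commutators]{Large Hamiltonian commutators on irregular K\"ahler manifolds and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two conditions under which a closed symplectic manifold has Hamiltonian commutators of arbitrarily large Hofer norm, with the optimal linear rate of growth. The first holds for every compact K\"ahler manifold with $b_1>0$ and for its product with any closed symplectic manifold. The second holds for every smooth complete intersection that has a nonzero Hodge number off the diagonal, and gives simply connected examples in all even dimensions greater than two.
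\end{abstract}

\maketitle

\section{Introduction and results}

McDuff and Polterovich asked whether Hofer's norm is bounded on the commutators $[f,g]$ of Hamiltonian diffeomorphisms of a closed symplectic manifold. Khanevsky \cite{Kh} proved that it is unbounded on $\Sigma\times N$, where $\Sigma$ is a surface of positive genus and $N$ is a torus or contains two transverse Lagrangians with weakly exact union. Unboundedness also follows from the embeddings of free groups into asymptotic cones in \cite{AGK,Ch,Wa}, which build on the eggbeater maps of \cite{PS16}. In particular, Wang \cite{Wa} treats symplectically aspherical manifolds containing two Lagrangian tori that meet once, under assumptions of $\pi_1$-injectivity and atoroidality. Recently Polterovich and Shelukhin \cite{PS26} settled the case of $S^2$.

The hypotheses in \cite{Kh,Wa} force an infinite fundamental group and exclude holomorphic spheres. We remove both restrictions.

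\begin{thm}\label{T:main}
Let $(M,\omega)$ be a closed connected symplectic manifold which satisfies one of the following conditions.
\begin{itemize}
\item[(a)] There are smooth maps $\xi,\eta:M\to\RR/\ZZ$ such that $\xi^{-1}(0)\cup\eta^{-1}(0)$ is nonempty and the Poisson bracket $\{\xi,\eta\}$ is positive on this set.
\item[(b)] There are Lagrangian submanifolds $L,L'\subset M$, each diffeomorphic to a product of one or more odd-dimensional spheres, with intersection number $L\cdot L'\neq0$.
\end{itemize}
Then there is $c>0$ such that for every sufficiently large $t$ there are $f,g\in\Ham(M)$ with
\[
\|f\|\le t,\qquad \|g\|\le t,\qquad \|[f,g]\|\ge ct .
\]
\end{thm}

The linear rate is optimal, since $\|[f,g]\|\le2\min(\|f\|,\|g\|)$. Circles are allowed as factors in (b). Thus any two Lagrangian tori with nonzero intersection number suffice, with no further assumption on $M$.

\begin{cor}\label{C:main}
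The conclusion of Theorem~\ref{T:main} holds for the following manifolds.
\begin{itemize}
\item[(i)] $X\times N$, where $X$ is a compact K\"ahler manifold with $b_1(X)>0$, equipped with any K\"ahler form, and $N$ is any closed symplectic manifold or a point.
\item[(ii)] Smooth complete intersections of positive dimension in projective space, with the Fubini--Study form, other than linear spaces, quadrics, cubic surfaces and even-dimensional intersections of two quadrics.
\end{itemize}
\end{cor}

Taking $X=\Sigma$ in (i) gives the theorem of \cite{Kh} with no hypothesis on $N$. The exceptions in (ii) are exactly the complete intersections with $h^{p,q}=0$ for all $p\ne q$, see \cite{De}. We do not settle the question for all closed manifolds. In particular, our arguments say nothing about $\CC P^n$ with $n\geq 2$.

\medskip

Both parts of Theorem~\ref{T:main} rest on one estimate. On a general manifold the action of an orbit depends on a capping, and the periods of $\omega$ may be dense in $\RR$. We use a second, single-valued action. Fix a compatible almost complex structure $J$, a one-form $\lambda$ on $M$, and $K\ge1$ such that $|d\lambda(v,w)|\le K|v||w|$ in the metric $\omega(\cdot,J\cdot)$. Call a Hamiltonian $H$ \emph{adapted} to $\lambda$ if $\iota_{X_H}d\lambda=\iota_{X_H}\omega$ at all times. For a loop $x$ put
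\[
\cB_H(x)=\int_0^1H(\tau,x(\tau))\,d\tau-\int_x\lambda .
\]

\begin{thm}\label{T:bound}
Let $H$ be adapted to $\lambda$, and let $H'$ be nondegenerate and sufficiently $C^1$-close to $H$. If two orbits $x,y$ of $H'$ are joined by a broken Floer cylinder of energy $E$, then
\[
|\cB_H(x)-\cB_H(y)|\le 2KE+1 .
\]
If $x$ is the end of a broken PSS plane of energy $E$, then $|\cB_H(x)|\le\max|H|+2KE+2$.
\end{thm}

The point is that $K$ does not depend on $H$. An auxiliary action defined by a one-form was used for stable hypersurfaces in \cite{CFP}. The Strip Lemma of \cite{PS26} is similar in spirit, in that it bounds a secondary quantity attached to a Floer trajectory.

In case (a) we apply Theorem~\ref{T:bound} to a variant of the two shears of \cite{Kh}, and bound a separation energy by spectral invariants. In case (b) we use reparametrized geodesic flows near Lagrangians, as do Dawid \cite{Da} in Liouville domains and Wang \cite{Wa}. There we never compute a Floer differential: a signed count of orbits, weighted by $e^{i\theta\cB_H}$, is enough.

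\medskip

Section~\ref{S:def} recalls the Floer theory we need and proves Theorem~\ref{T:bound} together with two consequences. The commutators are built in Section~\ref{S:con}, which ends with the proof of Corollary~\ref{C:main}.

\section{Definitions}\label{S:def}

Hamiltonians are $1$-periodic in the time $\tau$ and are not normalized. We set $\iota_{X_H}\omega=-dH$ and $\{F,G\}=dG(X_F)$, so that $\{x,y\}=1$ for $\omega=dx\wedge dy$. Write $\phi_H$ for the time-one map and
\[
\|H\|=\int_0^1(\max H_\tau-\min H_\tau)\,d\tau,\qquad
\|\phi\|=\inf_{\phi_H=\phi}\|H\|,\qquad d(\phi,\psi)=\|\phi^{-1}\psi\| .
\]
The metric $d$ is bi-invariant. An \emph{orbit} means a $1$-periodic orbit. The sign $\epsilon(x)$ of a nondegenerate orbit is the sign of $\det(1-d\phi_H)$ at $x(0)$.

A \emph{Floer cylinder} is a solution $u:\RR\times S^1\to M$ of $\partial_su+J(\partial_\tau u-X_H)=0$ with finite energy $\int|\partial_su|^2$. A \emph{PSS plane} is defined in the same way with $X_H$ replaced by $\beta(s)X_H$, where $\beta$ is nondecreasing, $\beta=0$ for $s\le-1$ and $\beta=1$ for $s\ge0$. A broken cylinder is a finite chain of cylinders, and a broken plane is a plane followed by such a chain. We discard sphere bubbles, which only decreases the energy.

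We use Hamiltonian Floer theory over $\QQ$ on arbitrary closed manifolds \cite{FO,Pa,FOOO}, through the following standard facts. Their assertions about trajectories say only that an empty compactified moduli space contributes zero. In (F1)--(F3) the Hamiltonians are nondegenerate.

\begin{itemize}
\item[(F1)] Let $\Lambda$ be the valuation ring of series $\sum a_iT^{e_i}$ with $a_i\in\QQ$ and $0\le e_i\to\infty$. The Floer complex $CF(H)$ is the free $\Lambda$-module on all orbits, contractible or not. If $T^ey$ occurs in $\partial x$, then $\epsilon(y)=-\epsilon(x)$ and a broken cylinder of energy at most $e$ joins $x$ to $y$.
\item[(F2)] If $\|H-G\|<D$, then $T^D\cdot\mathrm{id}$ is chain homotopic over $\Lambda$ to a composition of continuation maps $CF(H)\to CF(G)\to CF(H)$. See \cite[Section 5]{U3}, where this is phrased in terms of action filtrations.
\item[(F3)] Consider the complex of capped contractible orbits, filtered by $\cA_H(x,w)=\int H(\tau,x)\,d\tau-\int w^*\omega$. The \emph{level} of a chain is the largest action of its terms. Each term of the differential comes from a broken cylinder whose energy is at most the drop in action. The fundamental class is represented by the PSS cycle $\sigma$. Each term $(x,w)$ of $\sigma$ is the end of a broken plane of energy at most $\int\max H_\tau\,d\tau-\cA_H(x,w)$. The spectral invariant $c(H)$ is the least level of a cycle homologous to $\sigma$, and this minimum is attained \cite{U1}. A boundary of level $a$ has a primitive of level at most $a+\|H\|+1$, see \cite{U3}.
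\item[(F4)] The function $c$ extends to all Hamiltonians, with $c(0)=0$ and $c(H)-c(G)\le\int\max(H_\tau-G_\tau)\,d\tau$. It depends only on the mean value of $H$ and on the class of its flow in the universal cover of $\Ham(M)$, see \cite{Oh,FOOO}. If $H$ is autonomous and has no nonconstant contractible periodic trajectory of period at most $1$, then $c(H)=\max H$, see \cite[Section 4]{U2} (where the signs are opposite).
\end{itemize}

For an adapted $H$ with flow $\phi^\tau$ and $\phi=\phi^1$, put
\[
S_\phi(p)=\int_0^1(\lambda(X_H)-H)(\tau,\phi^\tau p)\,d\tau .
\]
Cartan's formula gives $\phi^*\lambda-\lambda=dS_\phi$. For concatenated paths we have $S_{\phi\psi}=S_\phi\circ\psi+S_\psi$. The orbit through a fixed point $p$ has $\cB_H=-S_\phi(p)$.

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Write $\cB=\cB_H$. The values of $\cB$ on the orbits of $H$ form a compact set of measure zero. Indeed, they are critical values of the function $p\mapsto\int_{[p,\phi p]}\lambda-S_\phi(p)$, which is defined near the fixed point set using short geodesic segments. Choose an open neighborhood $O\subset\RR$ of this set with measure less than $1$.

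There is $\delta>0$ such that $\|\dot x-X_H\|_{L^2}\ge\delta$ for every loop with $\cB(x)\notin O$. Otherwise a sequence of such loops would converge in $W^{1,2}$ to an orbit of $H$, which is impossible. Assume $|X_{H'}-X_H|\le\min(\delta/2,1/K)$.

Since $H$ is adapted,
\[
d\cB(x)\,v=\int_0^1d\lambda(v,X_H-\dot x)\,d\tau .
\]
Let $u$ solve Floer's equation for $H'$. Whenever $\cB(u(s,\cdot))\notin O$ we have
\[
\|\partial_\tau u-X_H\|_{L^2}\le2\|\partial_\tau u-X_{H'}\|_{L^2}=2\|\partial_su\|_{L^2},
\quad\text{hence}\quad
\Big|\frac{d}{ds}\cB(u(s,\cdot))\Big|\le2K\|\partial_su\|^2_{L^2}.
\]
So the values that $\cB$ takes outside $O$ along a broken cylinder have measure at most $2KE$. This proves the first inequality.

For a broken plane, this argument applies from $s=0$ onwards. For $s\le0$ consider $\cB_{\beta(s)H}(u(s,\cdot))$, which tends to $0$ as $s\to-\infty$ by removal of singularities. Its derivative is bounded in absolute value by
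\[
\beta'\max|H|+K\|\partial_su\|_{L^2}\big(\|\partial_su\|_{L^2}+\beta/K\big)\le\beta'\max|H|+2K\|\partial_su\|_{L^2}^2+\beta .
\]
Integration gives the second inequality.
\end{proof}

The first consequence will be used in case (a).

\begin{lem}\label{L:deform}
Let $H_s$, $s\in[0,1]$, be a smooth family of adapted Hamiltonians with $0\le H_s\le\mu$, where $\mu\ge1$. Let $B\ge10K\mu$. Suppose that every orbit $x$ of every $H_s$ satisfies either $|\cB_{H_s}(x)|>3B$, or
\[
|\cB_{H_s}(x)|<B\quad\text{and}\quad\int_0^1\partial_sH_s(\tau,x(\tau))\,d\tau=0 .
\]
Then $c(H_0)=c(H_1)$.
\end{lem}

\begin{proof}
Take a generic $C^\infty$-small Hamiltonian $h$ with $0\le h\le1$. By transversality and Sard's theorem, $H'=H_s+h$ is nondegenerate for $s$ in an open set of full measure. By compactness, if $h$ is small enough then every $s$ has a nearby $s_0$ such that Theorem~\ref{T:bound} applies to $H_{s_0}$ and $H'$, and every orbit of $H'$ has $|\cB_{H_{s_0}}|<B$ or $|\cB_{H_{s_0}}|>3B$. Call these orbits \emph{near} and \emph{far} respectively. On near orbits $\int\partial_sH_s\,d\tau$ tends to zero as $h\to0$, uniformly in $s$.

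We claim that $c=c(H')$ is the action of a capped near orbit. Note that $0\le c\le2\mu$. Let $P$ be the projection onto the span of the near orbits. A term of $\sigma$ with action at least $-1$ is the end of a broken plane of energy at most $3\mu$. It therefore has $|\cB_{H_{s_0}}|\le9K\mu$ and is near. Thus $(1-P)\sigma$ has negative level. A broken cylinder between a near and a far orbit has energy at least $(2B-1)/2K\ge9\mu$, so $\partial P-P\partial$ lowers the level by at least $9\mu$.

Let $\sigma+\partial y$ have level $c$. Since $\partial y$ has level at most $2\mu$, by (F3) we may take $y$ of level at most $5\mu$. The cycle
\[
\sigma+\partial Py=P(\sigma+\partial y)+(1-P)\sigma+(\partial P-P\partial)y
\]
has level at least $c\ge0$, and the last two summands have negative level. Hence $P(\sigma+\partial y)$ has level exactly $c$, which proves the claim.

On an interval of nondegenerate parameters, the capped orbits form countably many smooth families. The action of each has derivative $\int\partial_sH_s\,d\tau$. For almost every $s$, the derivative of the Lipschitz function $c(H_s+h)$ equals that of every such action with which it agrees at $s$. By the claim, $c(H_1+h)-c(H_0+h)\to0$ as $h\to0$.
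\end{proof}

The second consequence will be used in case (b). Its proof counts short bars in the Floer barcode, in the sense of \cite{UZ,CGG}.

\begin{lem}\label{L:count}
Let $H,H'$ be as in Theorem~\ref{T:bound}, and let $H'$ have $n_1$ orbits. Let $\psi\in\Ham(M)$ be nondegenerate with $n_2$ fixed points. Then for every $\theta\in\RR$,
\[
\Big|\sum_x\epsilon(x)e^{i\theta\cB_H(x)}\Big|\le n_2+|\theta|\big(K\,d(\phi_{H'},\psi)+1\big)\,n_1 ,
\]
where the sum is over the orbits of $H'$.
\end{lem}

\begin{proof}
Fix $D>d(\phi_{H'},\psi)$. Then $\psi=\phi_G$ for some $G$ with $\|H'-G\|<D$. Let $\partial_{yx}$ be the coefficient of $y$ in $\partial x$, and choose an entry $\partial_{yx}$ of least valuation. It divides all the other entries. If its valuation is at most $D$, put $y'=\partial x/\partial_{yx}$. The span of $x,y'$ is a direct summand of the complex, with retraction
\[
v\mapsto \frac{y^*(\partial v)}{\partial_{yx}}\,x+y^*(v)\,y',
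\]
where $y^*$ denotes the coefficient of $y$. The quotient is free on the remaining orbits, and its matrix is $\partial_{wz}-\partial_{wx}\partial_{yx}^{-1}\partial_{yz}$. Repeat this as long as possible. We remove $2j$ distinct orbits $x_1,y_1,\dots,x_j,y_j$ and are left with a direct summand $C$ of rank $n_1-2j$, all of whose entries have valuation greater than $D$.

Restrict the homotopy in (F2) to $C$ and project back to $C$. This gives an endomorphism of $C$ that factors through $CF(G)$ and equals $T^D\cdot\mathrm{id}$ up to terms of larger valuation. It has full rank, so $n_1-2j\le n_2$.

The procedure above is Gaussian elimination. Hence the product of its $j$ pivots is the minor $\det(\partial_{y_kx_l})$ of the original matrix, and this minor has valuation at most $jD$. Expand the determinant. After reordering the $y_k$, the valuations of the entries $\partial_{y_kx_k}$ have sum at most $jD$. By (F1) and Theorem~\ref{T:bound},
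\[
\epsilon(x_k)=-\epsilon(y_k),\qquad\sum_k|\cB_H(x_k)-\cB_H(y_k)|\le j(2KD+1).
\]
So these $2j\le n_1$ orbits contribute at most $|\theta|(KD+1)n_1$ to the sum, and the others contribute at most $n_2$. Let $D$ decrease to $d(\phi_{H'},\psi)$.
\end{proof}

\section{Construction}\label{S:con}

We start with case (a), where the commutators come from two fixed autonomous flows.

\begin{prop}\label{P:a}
Assume \textup{(a)}. There are autonomous Hamiltonian flows $f_k,g_R$ and a constant $C$ such that for every large $t$ there are $0<k,R\le Ct$ with $\|f_{-k}g_Rf_kg_{-R}\|\ge t$.
\end{prop}

\begin{proof}
\underline{Step I:} We construct $\pi=(x,y):M\to\RR^2/\ZZ^2$ such that $x,y$ have the zero sets $Y_1=\xi^{-1}(0)$ and $Y_2=\eta^{-1}(0)$, and $\{x,y\}=1$ near $Y_1\cup Y_2$.

The flow of $-X_\eta$ defines a collar coordinate $\sigma$ near $Y_1$, with $\{\sigma,\eta\}=1$ and $\partial_\sigma\xi>0$. Choose $\kappa>0$ with $\kappa|\sigma|\le|\xi|$ on the collar. Let $\beta(\sigma)$ be a cutoff which vanishes near $0$, equals $1$ near the ends of the collar, and is nondecreasing in $|\sigma|$. Then $(1-\beta)\kappa\sigma+\beta\xi$ has positive $\sigma$-derivative. Extend it by $\xi$, and compose with a diffeomorphism of the circle which is multiplication by $1/\kappa$ near $0$. The resulting map $x$ has $\{x,\eta\}=1$ near $Y_1$ and $\{x,\eta\}>0$ on $Y_2$. Next, the flow of $X_x$ defines a collar coordinate $\sigma'$ near $Y_2$ with $\{x,\sigma'\}=1$. It agrees with $\eta$ near $Y_1$. A cutoff interpolation between $\sigma'$ and $\eta$ gives $y$.

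Choose $0<\delta<1/20$ so that $\{x,y\}=1$ over the union of the strips $|x|<10\delta$ and $|y|<10\delta$. Let $P\subset\RR^2$ be the preimage of this union. Over the strips, $X_x$ and $X_y$ commute, project to $\partial_y$ and $-\partial_x$, and span the $\omega$-orthogonal complement of the fibers. Hence $\pi$ is a flat bundle there, with a nonempty closed symplectic fiber $M_0$. Its pullback to a disk in $P$ is the symplectic product of $M_0$ and the disk. The flow of a function of $(x,y)$ supported in the strips covers the corresponding planar flow.

Fix $J$ on $M$ and a bound $K\ge1$ for $\pi^*(dx\wedge dy)$.

\medskip

\underline{Step II:} We define the flows. Take functions $F,G$ on $\RR/\ZZ$, supported in $(-10\delta,10\delta)$, with the following properties.
\begin{itemize}
\item $F'=0$ on $[-2\delta,2\delta]$ and $F'=1$ on $[3\delta,7\delta]$.
\item The function $\gamma=-G'$ equals $1$ at exactly two points $y_0<y_1$ of $(-10\delta,10\delta)$, has nonzero derivative at both, and satisfies $\int_{y_0}^{y_1}(\gamma-1)=1/2$.
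\end{itemize}
The flows $f_k$ of $F(x)$ and $g_R$ of $G(y)$ cover the shears
\[
(x,y)\mapsto(x,y+kF'(x)),\qquad(x,y)\mapsto(x+R\gamma(y),y).
\]
Extend the notation by $y_{j+2}=y_j+1$, and put $\Gamma(y)=\int_{y_0}^y(\gamma-1)$. Then $\Gamma(y_{2j})=-j$ and $\Gamma(y_{2j+1})=1/2-j$. In particular,
\begin{equation}\label{E:gap}
|\Gamma(y_i)-\Gamma(y_j)|\ge1/2\qquad(i\ne j).
\end{equation}

Fix a smooth $a:\RR\to[0,1]$ which equals $1$ on $[-\delta,\delta]$ and is supported in $[-2\delta,2\delta]$. Put $A=\max|a'|$. Fix a smooth $\zeta:\RR\to[0,1]$ which equals $1$ on $[-A-1,A+1]$ and is supported in $[-A-2,A+2]$. Given a large $t$, set
\[
C_1=A+10,\qquad B=(C_1+30K)t .
\]
Choose $R\in[8B,8B+1)$ with $R+5\delta\in\ZZ$, and let $k$ be the least integer greater than $2(A+2)t$. Put $\Theta=R(\gamma-1)$ and define on $\RR^2$
\[
U=t\,a(x)\,\zeta(y/t),\qquad V=t\,a(x-\Theta(y))\,\zeta(y/t).
\]
Both have compact support in $P$. The set $g_{-R}(\operatorname{supp}V)$ lies in the strip $|x+R|\le2\delta$, on which $f_k$ is translation by $(0,k)$. Since $g_R$ preserves $y$, the set $g_Rf_kg_{-R}(\operatorname{supp}V)$ lies above $\operatorname{supp}U$. Also $f_k$ fixes $\operatorname{supp}U$ pointwise. So $w=f_{-k}g_Rf_kg_{-R}$ satisfies
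\begin{equation}\label{E:sep}
w(\operatorname{supp}V)\cap\operatorname{supp}U=\emptyset .
\end{equation}

\medskip

\underline{Step III:} We enlarge one crossing of the two supports. For large $t$, the set $\{|\Theta|\le4\delta\}$ is a disjoint union of intervals $I_j\ni y_j$ on which $\Theta$ is strictly monotone. Let $I\subset I_0\cap(-10\delta,10\delta)$ be an open interval on which $|\Theta|<\delta/2$. Choose a smooth $\chi\ge0$, supported in $I$, with $\int\chi=3t$. For $l\ge0$ let $a(x;l)$ equal $a(x)$ for $x\le0$, equal $1$ for $0\le x\le l$, and equal $a(x-l)$ for $x\ge l$. For $s\in[0,1]$ put
\[
U_s=t\,a\big(x;s\chi(y)\big)\zeta(y/t),\qquad V_s=t\,a\big(x-\Theta(y);s\chi(y)\big)\zeta(y/t),
\]
\[
H_s=\beta_1(\tau)V_s+\beta_2(\tau)U_s .
\]
Here $\beta_1,\beta_2$ take values in $[0,3]$, have integral $1$, and are supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Thus $0\le H_s\le3t$, and all supports lie in one compact subset of $P$.

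Take $m$ so large that this compact set, together with its image under $w$, lies in $(-m/8,m/8)^2$. Let $\widehat M$ be a component of the finite cover of $M$ induced by $\RR^2/m\ZZ^2\to\RR^2/\ZZ^2$, with the lifted $J$. We regard $H_s$ as a Hamiltonian on $\widehat M$. Let $\varrho$ be an $m$-periodic function with $|\varrho'|\le1$ and $\varrho(x)=x$ for $|x|\le m/8$. Then all $H_s$ are adapted to $\lambda=\varrho(x)\,dy$, and $d\lambda$ is bounded by the same constant $K$.

\medskip

\underline{Step IV:} We check the hypothesis of Lemma~\ref{L:deform} with $\mu=3t$. An orbit of $H_s$ is either constant outside the supports, or projects to a planar loop made of a $V_s$-trajectory from $p$ to $q$ and a $U_s$-trajectory from $q$ to $p$. The total variation of $y$ along each of these two legs is at most $At$.

If the loop meets $\RR\times I$, it therefore stays in the region where $\zeta(y/t)=1$. There each nonconstant leg moves with constant nonzero vertical speed along a graph. The graph is
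\begin{equation}\label{E:graphs}
x=b+e\,s\chi(y)\ \text{ for }U_s,\qquad x=b'+\Theta(y)+e's\chi(y)\ \text{ for }V_s .
\end{equation}
Here either $e=0$ and $b\in[-2\delta,-\delta]$, or $e=1$ and $b\in[\delta,2\delta]$, and likewise for $e',b'$. If the loop avoids $\RR\times I$, then $|x|\le2\delta$ on a nonconstant $U_s$-leg and $|x-\Theta(y)|\le2\delta$ on a nonconstant $V_s$-leg. In both cases
\[
\Big|\oint x\,dy-R\big(\Gamma(y(q))-\Gamma(y(p))\big)\Big|\le4\delta At+6t .
\]
In particular $|\cB_{H_s}|\le C_1t$ if $p=q$.

If $p\ne q$, both points lie in both supports, so $y(p)\in I_i$ and $y(q)\in I_j$ for some $i,j$. On $I_j$ we have $R|\Gamma-\Gamma(y_j)|\le1$. Hence
\[
\big|\cB_{H_s}+R(\Gamma(y_j)-\Gamma(y_i))\big|\le C_1t<B .
\]
If $i\neq j$, then \eqref{E:gap} gives $|\cB_{H_s}|>3B$. All other orbits have $|\cB_{H_s}|<B$, and it remains to show that $\partial_sH_s$ vanishes along them.

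This is clear if the loop avoids $\RR\times I$, so assume that it meets this strip. Suppose $p\ne q$. Since $y$ is monotone on each leg, $i=j=0$. By \eqref{E:graphs}, $y(p)$ and $y(q)$ are distinct solutions in $I_0$ of
\[
\Theta(y)+(e'-e)s\chi(y)=b-b' .
\]
If $e=e'$, this contradicts the monotonicity of $\Theta$. If $e=0$ and $e'=1$, the right side is at most $-2\delta$, while the left side exceeds $-\delta$ on $I$. So both solutions lie outside $I$, where $\chi=0$, and we get the same contradiction. The case $e=1$, $e'=0$ is symmetric.

Thus $p=q$, and by \eqref{E:graphs} both legs are constant. At every point $\partial_sU_s$ equals $0$ or $-\chi\,\partial_xU_s$, and similarly for $V_s$. So $\partial_sH_s$ vanishes at $p$. Lemma~\ref{L:deform} now gives $c(H_0)=c(H_1)$.

\medskip

\underline{Step V:} We compare the two spectral invariants. Both $U_1$ and $V_1$ equal $t$ on the disk
\[
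\{(x,y):y\in I,\ -\delta/2<x<\chi(y)+\delta/2\}\subset P,
\]
whose area exceeds $3t$. This disk supports a function $Q$ with $0\le Q\le t=\max Q$ such that $2Q$ has no nonconstant periodic trajectory of period at most $1$. Since $H_1\ge(\beta_1+\beta_2)Q$, (F4) gives $c(H_1)\ge c(2Q)=2t$.

Take any Hamiltonian path from the identity to $w$ in $\Ham(M)$, of Hofer length $\ell$, and lift it to $\widehat M$. The endpoint of the lift does not depend on the path. Indeed, a closed one-form has zero integral over the orbits of a Hamiltonian loop, because its value on a Hamiltonian vector field has zero mean. So the endpoint, again denoted by $w$, satisfies \eqref{E:sep} on $\widehat M$. In the universal cover of $\Ham(\widehat M)$ we have
\[
\phi_U\phi_V=(\phi_U\,w\phi_Vw^{-1})\cdot w\cdot(\phi_V^{-1}w^{-1}\phi_V).
\]
By \eqref{E:sep}, the first factor is generated by $U+V\circ w^{-1}\le t$. For the other two factors, the time integrals of the maxima of the Hamiltonians add up to $\ell$, and the mean values cancel. By (F4), $c(H_0)\le t+\ell$. Therefore $\ell\ge t$.
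\end{proof}

\medskip

Now assume (b), and let $\dim M=2n$. Orient $L,L'$ and make them transverse by a Hamiltonian perturbation. By Mayer--Vietoris, restriction from $L\cup L'$ to $L\sqcup L'$ is injective on $H^2$ and surjective on $H^1$. So near $L\cup L'$ the form $\omega$ has a primitive which is exact on both Lagrangians. Cut it off to a one-form $\lambda$ on $M$. Choose a Morse function $h$ with no critical values in $[1,2]$, such that $W=\{h<1\}$ contains $L\cup L'$ and $d\lambda=\omega$ on $\{h\le2\}$. Fix $J$ and $K$. All Hamiltonians supported in $W$ are adapted to $\lambda$.

Below, an \emph{exact Lagrangian} is a closed connected oriented Lagrangian $X\subset W$ with a function $\ell_X$ such that $\lambda|_X=d\ell_X$. We put $\ell_{\phi X}\circ\phi=\ell_X+S_\phi$. Given a frequency $\theta$ and transverse $X,Y$, define
\[
Z(X,Y)=\sum_{p\in X\cap Y}\epsilon(p)\,e^{i\theta(\ell_Y(p)-\ell_X(p))},\qquad
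\rho(X,Y)=\frac{|Z(X,Y)|}{\#(X\cap Y)} .
\]
Here $\epsilon(p)$ is the intersection index, and $\rho$ is defined when $X\cap Y\neq\emptyset$. The numbers $|Z|$ and $\rho$ are symmetric in $X,Y$, invariant under $\Ham_c(W)$, and continuous under $C^\infty$-small Hamiltonian perturbations.

We will use the following model. Let $N$ be an $n$-dimensional product of $m$ unit spheres of odd dimensions $k_1,\dots,k_m$, and let $\pr:T^*N\to N$ be the projection. Fix a smooth function $b$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, such that $\kappa=-b'$ satisfies $\kappa'>0$ on $(1,\frac32)$ and $\kappa'<0$ on $(\frac32,2)$. Let $f$ be the time-one map of $t\,b(|p|/r)$. It is supported in $D_r=\{|p|\le2r\}$ and fixes the zero section. With $\sigma=|p|/r$ we have
\[
\pr f(q,p)=\exp_q v,\qquad v=-\frac tr\,\kappa(\sigma)\frac p{|p|} .
\]
For the canonical one-form, $S_f=-t\alpha(\sigma)$, where $\alpha=b+\sigma\kappa$.

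Call $q,q'\in N$ \emph{generic} if in no factor are they equal or antipodal. A \emph{chord} from $q$ to $q'$ is a solution $p\in T_q^*N$ of $\pr f(q,p)=q'$. Its sign is the sign of the Jacobian of $p\mapsto\pr f(q,p)$. For generic $q,q'$, the set $\exp_q^{-1}(q')$ is a translate of the lattice $2\pi\ZZ^m$ in an $m$-dimensional subspace. At each of its points $v=(v_1,\dots,v_m)$, the Jacobian of $\exp_q$ is
\[
\prod_i\Big(\frac{\sin|v_i|}{|v_i|}\Big)^{k_i-1}>0 .
\]
This is where we use that the $k_i$ are odd.

Put $\kappa_0=\max\kappa$, and exclude the countably many $r$ for which some such $v$ has length $t\kappa_0/r$. Every $v$ with $|v|<t\kappa_0/r$ then gives exactly two chords, one with $\sigma<\frac32$ and one with $\sigma>\frac32$. They are nondegenerate, with sign $(-1)^n\operatorname{sign}\kappa'(\sigma)$. Count lattice points in balls as $r\to0$. The number of chords is asymptotic to a quantity $n_r=\mathrm{const}\cdot(t/r)^m$ which does not depend on $q,q'$, and
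\begin{equation}\label{E:chords}
\frac1{n_r}\sum_{\text{chords}}\operatorname{sign}\cdot e^{-i\theta t\alpha(\sigma)}\longrightarrow\nu_m(\theta t),\qquad
\nu_m(\vartheta)=\frac{(-1)^n}{2\kappa_0^m}\int_1^2e^{-i\vartheta\alpha}\,d(\kappa^m).
\end{equation}
Since $\alpha'=\sigma\kappa'$, two integrations by parts give
\[
\int_1^2\alpha\,d(\kappa^m)=\frac1{m+1}\int_1^2\kappa^{m+1}d\sigma>0 .
\]
Hence $\nu_m'(0)\ne0$. Fix a small $\theta_0>0$ such that $\nu=\min_{1\le m\le n}|\nu_m(\theta_0)|$ is positive. From now on $\theta=\theta_0/t$.

To place the model in $W$, let $N$ be an exact Lagrangian diffeomorphic to such a product. Suppose that finitely many Lagrangian disks cross $N$ transversely at distinct points. Identify $N$ with the product of spheres so that these points are pairwise generic, and choose a Weinstein neighborhood in which the disks are cotangent fibers. Such a neighborhood exists: locally a disk is a graph $q=\partial G/\partial p$ with $G(p)=O(|p|^2)$, and the cut-off flow of $-G$ straightens it while fixing $N$. In this neighborhood $\lambda=p\,dq+d\ell$, with $\ell|_N=\ell_N$. For small $r$ we obtain $f\in\Ham_c(W)$ with
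\begin{equation}\label{E:Sf}
\|f\|\le t,\qquad fN=N,\qquad S_f=\ell\circ f-\ell-t\alpha(\sigma)\ \text{ on }D_r .
\end{equation}

\begin{lem}\label{L:wrap}
Let $N$ be as above. Let $X,Y$ be exact Lagrangians meeting $N$, such that $X,Y,N$ are pairwise transverse and have no common point. Then there are maps $f\in\Ham_c(W)$ with $\|f\|\le t$, $fN=N$ and $X\pitchfork fY$, for which $\#(X\cap fY)$ is arbitrarily large and
\[
\rho(X,fY)\ge\frac\nu2\,\rho(X,N)\,\rho(N,Y).
\]
\end{lem}

\begin{proof}
Place the model so that $X$ and $Y$ are unions of fibers near $N$. For small $r$, the set $X\cap fY$ consists of $X\cap Y$ and of the endpoints of the chords from points $q\in N\cap Y$ to points $q'\in X\cap N$. At such an endpoint the intersection is transverse. Up to a universal sign, its index is the product of $\epsilon(q)$, $\epsilon(q')$ and the sign of the chord. The functions $\ell_X-\ell$ and $\ell_Y-\ell$ are constant on the respective fibers. So by \eqref{E:Sf}, the value of $\ell_{fY}-\ell_X$ at the endpoint is
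\[
(\ell_N-\ell_X)(q')+(\ell_Y-\ell_N)(q)-t\alpha(\sigma).
\]
By \eqref{E:chords}, as $r\to0$,
\[
\frac{Z(X,fY)}{n_r}\to\pm\nu_m(\theta_0)Z(X,N)Z(N,Y),\qquad
\frac{\#(X\cap fY)}{n_r}\to\#(X\cap N)\,\#(N\cap Y).
\]
The lemma follows.
\end{proof}

The next lemma turns Lagrangian intersections into fixed points. It lets us avoid Lagrangian Floer theory, and with it any assumption on holomorphic disks.

\begin{lem}\label{L:close}
Let $\phi_1,\phi_2\in\Ham_c(W)$ satisfy $\phi_jL\pitchfork L$. Then
\[
\nu\,|Z(L,\phi_1L)|\le\#(L\cap\phi_2L)+\theta\big(K\,d(\phi_1,\phi_2)+1\big)\,\#(L\cap\phi_1L).
\]
\end{lem}

\begin{proof}
\underline{Step I:} Both sides are continuous, so we may perturb the $\phi_j$. Put $Q_j=L\cap\phi_j^{-1}L$. Compose $\phi_j$ on both sides with small Hamiltonian diffeomorphisms preserving $L$, so that $Q_1$, $Q_2$, $\phi_1Q_1$, $\phi_2Q_2$ become pairwise disjoint. In particular, $\phi_j$ has no fixed point on $L$.

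Let $\chi$ be a $C^\infty$-small function which is constant on $(-\infty,1]$ and on $[2,\infty)$, with $\chi'>0$ on $(1,2)$. Compose $\phi_j$ with the time-one map of $\chi\circ h$, which has no fixed points in $\{1<h<2\}$. Then perturb generically inside $\{h<3/2\}$. The new maps, still called $\phi_j$, are generated by adapted Hamiltonians. They have finitely many fixed points in $\{h<2\}$, all nondegenerate.

Place the model along $L$ so that $\phi_1L$ and $\phi_2L$ are unions of fibers near $L$. This gives a map $f$ depending on $r$.

\medskip

\underline{Step II:} Fix $j$ and write $\phi=\phi_j$, $Q=Q_j$. Around the points of $Q$ choose disjoint oriented coordinate balls $\{|y|\le3\}$ in $L$, so small that their union is disjoint from its image under $\phi$. For small $\delta>0$ choose a radial diffeomorphism of each ball with the following properties: it equals $y/\delta$ for $|y|\le\delta$, it is the identity near the boundary, it does not decrease $|y|$, and its radial derivative is at least $1/2$. Join it to the identity by linear interpolation. The velocities and the inverse differentials of this isotopy are bounded independently of $\delta$. So its cotangent lift takes $D_r$ into $D_{Cr}$, with $C$ independent of $\delta$, and has a Hamiltonian of size $O(|p|)$.

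Cut this Hamiltonian off between $D_{Cr}$ and $D_{2Cr}$. We obtain $e\in\Ham_c(W)$ which is the cotangent lift on $D_r$, is supported in the part of $D_{2Cr}$ over the balls, and has $\|e\|=O(r)$ uniformly in $\delta$. On $D_r$ we have $S_e=\ell\circ e-\ell$. Put $\Phi=f\phi e$.

\medskip

\underline{Step III:} We find the fixed points of $\Phi$, taking first $r$ and then $\delta$ small. For small $r$, the map $\phi$ displaces the support of $e$ and has no fixed points in $D_{2Cr}$. Hence the fixed points of $\Phi$ outside $D_r$ are exactly those of $\phi$, and $\Phi=\phi$ near them.

Let $z\in D_r$ be fixed by $\Phi$. Then $ez\in D_{Cr}$ and $\phi(ez)\in D_r$. For small $r$, independently of $\delta$, the point $ez$ therefore lies over the ball $|y|<1$ around some $q\in Q$. In the corresponding cotangent coordinates, $z=(\delta y,p)$ and $ez=(y,\delta p)$. The fixed point equation becomes
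\begin{equation}\label{E:fix}
(\delta y,p)-f\phi(y,\delta p)=0,
\end{equation}
with $(y,p)$ in a compact set independent of $\delta$.

At $\delta=0$ this says that $\phi(y,0)$, a point of the fiber over $q'=\phi(q)$, is a chord from $q'$ to $q$, and that $(0,p)$ is its image under $f$. The Jacobian of \eqref{E:fix} at such a solution is $(-1)^n$ times that of $y\mapsto\pr f\phi(y,0)$. It is nonzero. Up to a universal sign, its sign is the product of the sign of the chord and the index of $q'\in L\cap\phi L$. By compactness and the implicit function theorem, for small $\delta$ the fixed points in $D_r$ are nondegenerate, correspond bijectively to these chords, and have these signs.

Put $z'=\phi(y,0)$. As $\delta\to0$, the value $S_\Phi(z)=S_e(z)+S_\phi(ez)+S_f(\phi ez)$ tends to
\[
\big(\ell_L(y)-\ell(0,p)\big)+\big(\ell_{\phi L}(z')-\ell_L(y)\big)+\big(\ell(0,p)-\ell(z')-t\alpha(\sigma)\big)
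=(\ell_{\phi L}-\ell_L)(q')-t\alpha(\sigma).
\]

\medskip

\underline{Step IV:} Carry this out for $j=1,2$ with the same $f$. We get $\Phi_1,\Phi_2$ with $d(\Phi_1,\Phi_2)\le d(\phi_1,\phi_2)+O(r)$. They are generated by adapted Hamiltonians $H_1,H_2$ which are time reparametrizations of $\chi\circ h$ on $\{h\ge3/2\}$. For very small $\varepsilon>0$, the Hamiltonian $H_j+\varepsilon h$ is nondegenerate. Its orbits are the critical points of $h$ in $\{h>2\}$ and the continuations of the fixed points of $\Phi_j$ in $\{h<2\}$. The number of orbits that do not come from chords is bounded independently of $r$.

Let $r\to0$, choosing $\delta$ and then $\varepsilon$ small enough for each $r$. By \eqref{E:chords} and Step III, $H_j+\varepsilon h$ has $n_r(\#(L\cap\phi_jL)+o(1))$ orbits, and for $j=1$
\[
\Big|\sum_x\epsilon(x)e^{-i\theta\cB_{H_1}(x)}\Big|=n_r\big(|\nu_m(\theta_0)|\,|Z(L,\phi_1L)|+o(1)\big).
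\]
Apply Lemma~\ref{L:count}, divide by $n_r$ and pass to the limit.
\end{proof}

\begin{prop}\label{P:b}
Assume \textup{(b)}. There is $c>0$ such that for every large $t$ there are $f,g\in\Ham(M)$ with $\|f\|\le t$, $\|g\|\le t+1$ and $\|[f,g]\|\ge ct$.
\end{prop}

\begin{proof}
Fix a small generic $e\in\Ham_c(W)$ with $\|e\|\le1$, such that $L,eL,L'$ are pairwise transverse and have no common point. As $t\to\infty$ we have $\theta\to0$, so $|Z(L,L')|$ and $|Z(L',eL)|$ tend to $|L\cdot L'|\ne0$. Apply Lemma~\ref{L:wrap} with $N=L'$ to the pair $L,eL$, and compose the resulting map with $e$. We obtain $g\in\Ham_c(W)$ with $\|g\|\le t+1$ such that $Y=gL$ satisfies $\rho(L,Y)\ge c_1$, where $c_1>0$ does not depend on $t$.

Let $g'$ be a small generic perturbation of $g$, and put $X=g'L$. Then $X,Y,L$ are pairwise transverse and have no common point, and $\rho(X,L)\ge c_1/2$. Apply Lemma~\ref{L:wrap} again, now with $N=L$. It gives $f$ with $\|f\|\le t$, $fL=L$ and
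\[
\rho(X,fY)\ge c_2:=\frac{\nu c_1^2}4,\qquad\frac{\#(X\cap Y)}{\#(X\cap fY)}\le\frac{\nu c_2}2 .
\]
Set $\phi_1=(g')^{-1}fg$ and $\phi_2=(g')^{-1}gf$. Then $d(\phi_1,\phi_2)=\|[f,g]\|$. The map $g'$ takes the pair $(L,\phi_1L)$ to $(X,fY)$ and the pair $(L,\phi_2L)$ to $(X,Y)$. Dividing the inequality of Lemma~\ref{L:close} by $\#(X\cap fY)$, we get
\[
\nu c_2\le\frac{\nu c_2}2+\frac{\theta_0}t\big(K\|[f,g]\|+1\big).
\]
None of $\nu,c_2,\theta_0,K$ depends on $t$, so the proposition follows.
\end{proof}

After rescaling $t$, Propositions~\ref{P:a} and~\ref{P:b} prove Theorem~\ref{T:main}.

\begin{proof}[Proof of Corollary~\ref{C:main}]
(i) Condition (a) passes from $X$ to $X\times N$, so we check it for $X$. By Hodge theory there is a nonzero closed holomorphic one-form $\varpi$. Away from its zero set $Z$, the real and imaginary parts of a local primitive have positive Poisson bracket. The set $Z$ is a compact analytic set, and local primitives are locally constant on it. The local primitives that vanish on $Z$ therefore glue, and $\varpi$ is exact on a neighborhood $O$ of $Z$. Take $O$ to be a compact manifold with boundary.

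We now perturb as in Tischler's theorem \cite{Ti}. The kernel of $H^1(X;\RR)\to H^1(O;\RR)$ is a rational subspace. It is spanned by classes of closed forms that vanish on a smaller neighborhood of $Z$. Add small combinations of these forms to $\operatorname{Re}\varpi$ and $\operatorname{Im}\varpi$ to make their periods rational, and multiply by a positive integer to make them integral. The resulting forms are the differentials of surjective maps $\xi,\eta:X\to\RR/\ZZ$ with $\{\xi,\eta\}>0$ on $X\setminus Z$. The sets $\xi(Z)$ and $\eta(Z)$ are finite. After adding constants they do not contain $0$, and (a) holds.

(ii) Let $M$ have complex dimension $n$. We check (b). If $n$ is odd, then $H_n(M;\QQ)\ne0$ by \cite{De}. View $M$ as a member of a Lefschetz pencil on a complete intersection of dimension $n+1$, whose $n$-th Betti number is zero. Then $H_n(M;\QQ)$ is spanned by vanishing cycles, which are Lagrangian spheres. By Poincar\'e duality, two of them have nonzero intersection number.

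Let $n$ be even, and put $q=z_3^2+\dots+z_n^2$. Consider the nonsimple singularity $Q_{10}$, given by $x^2z+y^3+z^4+q$ up to terms of higher weight. The weights of $x,y,z$ are $\frac38,\frac13,\frac14$. Each eigenvalue of its monodromy is a primitive cube root of unity times an eighth root of unity, and so differs from $1$. Hence the intersection form of its Milnor fiber is nondegenerate, see \cite{AGV}. Keating proved that the Milnor fiber of every nonsimple singularity, in complex dimension $n\ge2$, contains an exact Lagrangian $L\cong S^1\times S^{n-1}$ which is primitive in homology \cite[Theorem 5.7 and Proposition 1.2]{Ke}. Vanishing cycles span the homology, so one of them, $V$, has $L\cdot V\ne0$. Let $L'$ be the image of $L$ under the Dehn twist along $V$. Since $L\cdot L=0$, the Picard--Lefschetz formula gives $L\cdot L'=\pm(L\cdot V)^2\ne0$.

It remains to embed this configuration in $M$. Each of the following affine systems has a $Q_{10}$ point at the origin:
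\[
\begin{array}{ll}
\text{degree }4: & x^2z+y^3+z^4+q=0;\\
\text{degree }3,\ n\ge4: & x^2z+y^3+2iz^2z_3+q=0;\\
\text{degrees }(2,3): & u=z^2,\quad x^2z+y^3+u^2+q=0;\\
\text{degrees }(2,2,2): & u=y^2+z^2,\quad v=x^2-yz,\quad yu+zv+u^2+q=0 .
\end{array}
\]
We may add variables $w_j$ with equations $w_j=0$, and we may homogenize an equation to any larger degree. In this way we reach every multidegree that is not excluded in (ii).

Take holomorphic coordinates at the origin in which the auxiliary equations define a coordinate subspace. Choose a K\"ahler form on projective space, in the Fubini--Study class, which is a multiple of the standard form in these coordinates near the origin. Adding a small constant to the singular equation produces the Milnor fiber inside a small ball. A further small generic change of all coefficients gives a smooth complete intersection. By Moser's argument it contains a symplectic copy of any prescribed compact part of the interior of the Milnor fiber, and hence a pair $L,L'$ as above. By Moser's theorem again, it is symplectomorphic to $M$.
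\end{proof}

\end{document}
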